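\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem*{note}{Note}

\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\sdim}{\operatorname{sdim}}
\newcommand{\ev}[1]{#1_{\overline{0}}}
\newcommand{\od}[1]{#1_{\overline{1}}}

\begin{document}

\title{On Endotrivial Modules for Detecting Subalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\mf{a}$ be a product of copies of $\mf{q}(1)$ or of $\mf{sl}(1|1)$ over
an algebraically closed field of characteristic 0. Talian proved that the
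group of endotrivial $\mf{a}$-modules is generated by the first syzygy and
the parity shift of the trivial module, and that it is $\Z_2$ in rank one and
$\Z \times \Z_2$ in higher rank. We prove this by linear algebra. The syzygy
degree of a module is read off from the action of one odd element. A single
induction then shows that a module of degree zero is trivial, up to parity
and projective summands.
\end{abstract}

\maketitle

\section{Introduction}

A theorem of Dade \cite{Dade} from 1978 says that the endotrivial modules for
an abelian $p$-group are, up to projective summands, the syzygies of the
trivial module. Carlson gave a direct treatment of the groups
$\Z_p \times \Z_p$ in \cite{Carlson}, Carlson and Nakano extended the theorem
to abelian unipotent group schemes in \cite{CN}, and Mathew found a proof by
homotopical descent in \cite{Mathew}. Adams and Priddy \cite{AP} had earlier
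solved the corresponding problem for $\Z$-graded modules over an exterior
algebra on two generators inside the Steenrod algebra.

For Lie superalgebras, the role of the elementary abelian groups is played by
the detecting subalgebras of Boe, Kujawa, and Nakano \cite{BKN}. The main
result of Talian's paper \cite{Talian} computes the group $T(\mf{a})$ of
endotrivial modules for such an algebra $\mf{a}$. It is generated by
$\Omega^1(k_{ev})$ and $k_{od}$, and it is $\Z_2$ if $\mf{a}$ has rank one and
$\Z \times \Z_2$ otherwise. (The finiteness theorem in
\cite[Section 7]{Talian} is a separate result, which we do not discuss.)

After a reduction to an exterior algebra, Talian's proof has three stages.
The rank two case is settled by following generators through successive
syzygies, as in \cite{Carlson}. An argument in the Zariski topology, as in
\cite{CN}, then shows that the same syzygy occurs on every plane through a
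fixed odd element $z$. Finally, the theory of rank varieties is applied to
the module $zM$. Talian later gave a second proof of the first stage in
\cite{Talian2}, using the grading together with generic kernels and images.

We observe that the syzygy degree of an endotrivial module $M$ in the
principal block is given, in rank at least two, by the formula
$$
\nu_z(M) = -\sdim(M) \cdot \sdim(zM).
$$
This number depends only on the action of $z$, so it is the same on every
plane through $z$, and the second stage is not needed. It increases by one
under $\Omega^1$, so only the case $\nu_z(M)=0$ has to be treated. In rank two
that case follows from the existence of an eigenvalue. Moreover, $\nu_z$
vanishes on modules of superdimension zero, so the same argument proves the
freeness criterion for which rank varieties were used. Beyond linear algebra
we need only the Krull--Schmidt theorem, Schanuel's lemma, and the fact that
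an exterior algebra is local and self injective.

Several ingredients are borrowed. The passage from $M$ to $zM$ by way of the
planes through $z$ comes from \cite[Theorem 6.2]{Talian}, which follows
\cite{CN}; see also \cite[Section 3]{PY}. Viewing a module of Loewy length
two as a pencil of linear maps is classical. The homology $H_x$ below is
Margolis homology, or the Duflo--Serganova functor \cite{GHSS}. The formula
for $\nu_z$ was suggested by the vector bundles and Chern class computations
of Benson and Pevtsova \cite{BP}, although no bundles appear in the proof.

\section{Notation and Preliminaries}

The field $k$ is algebraically closed of characteristic 0. Modules are
finite dimensional and $\Z_2$-graded, and module homomorphisms are even. We
write $\sdim M = \dim \ev{M} - \dim \od{M}$. The even and odd trivial modules
are $k_{ev}$ and $k_{od}$, and $\Pi = - \otimes k_{od}$ is the parity change.

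\subsection{Detecting Subalgebras}

The algebra $\mf{q}(1)$ has an odd basis element $e$ and an even central
basis element $t$, with $[e,e]=2t$. The algebra $\mf{sl}(1|1)$ has odd basis
elements $e,f$ and an even central basis element $t$, with $[e,f]=t$ and
$[e,e]=[f,f]=0$. A \emph{detecting subalgebra} $\mf{a}$ is a product of copies
of $\mf{q}(1)$ or of copies of $\mf{sl}(1|1)$. Put $V = \od{\mf{a}}$. The
\emph{rank} of $\mf{a}$ is $r = \dim V \geq 1$. We will use only that
\begin{equation} \label{E: central}
\ev{\mf{a}} \text{ is central and is spanned by the elements } [x,x],\ x \in V.
\end{equation}
Our results therefore apply as well to the subalgebras generated by one odd
element, and to purely odd abelian Lie superalgebras.

Let $\F$ be the category of $\mf{a}$-modules which are completely reducible
over $\ev{\mf{a}}$. By \eqref{E: central}, each $M \in \F$ is the direct sum
of its weight spaces $M^\lambda$, $\lambda \in (\ev{\mf{a}})^*$, and these are
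submodules which every homomorphism respects. The modules of weight zero are
the modules over the exterior algebra $\Lambda = \Lambda(V)$. Such a module is
thus projective or injective in $\F$ exactly when it is so over $\Lambda$. If
$\lambda \neq 0$, then for some $x \in V$ the element $x^2 = \frac12 [x,x]$
acts on $M^\lambda$ by a nonzero scalar. Then $x$ is an odd bijection of
$M^\lambda$, so
\begin{equation} \label{E: nonzero weight}
\sdim M^\lambda = 0 \quad \text{for } \lambda \neq 0.
\end{equation}

\subsection{Modules over the Exterior Algebra}

Call a $\Lambda$-module \emph{free} if it is a direct sum of copies of
$\Lambda$ and $\Pi\Lambda$. Since $\Lambda$ is local and self injective, the
free, projective, and injective $\Lambda$-modules coincide. Let
$\omega = \omega_V$ be the product of the elements of a basis of $V$. It spans
the socle of $\Lambda$, so it lies in every nonzero left ideal.

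\begin{lemma} \label{L: free part}
Every $\Lambda$-module $M$ can be written as $F \oplus N$ with $F$ free and
$\omega N = 0$.
\end{lemma}
\begin{proof}
If $\omega m \neq 0$ for a homogeneous $m \in M$, then the annihilator of $m$
is zero. Thus $\Lambda m$ is free, hence injective, and it splits off. Now use
induction on $\dim M$.
\end{proof}

A nonzero $x \in V$ acts on a $\Lambda$-module $M$ as an odd operator of
square zero, and its image $xM$ is a submodule. Set
$$
H_x(M) = \ker(x|_M)/xM.
$$
As for any differential on a vector space, $H_x$ commutes with direct sums,
duals, and tensor products, and $\sdim H_x(M) = \sdim M$. If $F$ is free, then
\begin{equation} \label{E: free}
H_x(F) = 0, \qquad H_y(xF) = 0 \quad \text{for } y \in V \setminus kx.
\end{equation}
Both statements are seen on monomials, using a basis of $V$ which contains
$x$, respectively $x$ and $y$. In particular $\sdim F = 0$, and
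$\sdim xF = 0$ if $r \geq 2$. By \eqref{E: nonzero weight}, it follows that
every projective module in $\F$ has superdimension zero.

For a $\Lambda$-module $M$, let $\Omega^1(M)$ be the kernel of a projective
cover and $\Omega^{-1}(M)$ the cokernel of an injective hull. Their iterates
are the \emph{syzygies} $\Omega^n(M)$, where $\Omega^0(M)$ means $M$ with its
free summands removed. By the minimality of covers and hulls, no
$\Omega^n(M)$ has a nonzero free summand.

\section{Endotrivial Modules}

Write $M \simeq N$ if $M \oplus P \cong N \oplus Q$ for some projective
modules $P, Q \in \F$. This is isomorphism in the stable module category, and
it preserves superdimension. It is also compatible with tensor products,
because the adjunction
$\Hom_{\F}(P \otimes N, -) \cong \Hom_{\F}(P, - \otimes N^*)$ shows that
$P \otimes N$ is projective whenever $P$ is.

\begin{definition}
A module $M \in \F$ is \emph{endotrivial} if
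$M \otimes M^* \cong k_{ev} \oplus P$ with $P$ projective. By the
Krull--Schmidt theorem, this is equivalent to $M \otimes M^* \simeq k_{ev}$.
The $\simeq$-classes of endotrivial modules form an abelian group
$T(\mf{a})$, with $[M]+[N] = [M \otimes N]$ and $-[M] = [M^*]$.
\end{definition}

Let $J = \Omega^1(k_{ev})$, the augmentation ideal of $\Lambda$. The following
fact is standard.

\begin{lemma} \label{L: syzygy}
The module $J$ is endotrivial. If $M$ is an endotrivial $\Lambda$-module and
$n \in \Z$, then $\Omega^n(M)$ is endotrivial and $[\Omega^n(M)] = [M] + n[J]$.
\end{lemma}
\begin{proof}
Let $0 \to K \to F \to L \to 0$ be an exact sequence of $\Lambda$-modules with
$F$ free. Comparing it with
$0 \to J \otimes L \to \Lambda \otimes L \to L \to 0$ by Schanuel's lemma
gives $K \simeq J \otimes L$. For the sequence
$0 \to k_{ev} \to \Lambda^* \to J^* \to 0$, this says that $J$ is endotrivial.
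Hence $L \simeq J^* \otimes K$ in general, and the second claim follows by
induction on $|n|$.
\end{proof}

We will work with two conditions on a $\Lambda$-module $M$:
\begin{itemize}
\item[(1)] $\omega M = 0$;
\item[(2)] $\dim H_x(M) \leq 1$ for every nonzero $x \in V$.
\end{itemize}

\begin{lemma} \label{L: representative}
Every class in $T(\mf{a})$ contains a $\Lambda$-module of superdimension
$\pm 1$ which satisfies \textup{(1)} and \textup{(2)}.
\end{lemma}
\begin{proof}
Let $M \otimes M^* \cong k_{ev} \oplus P$ with $P$ projective, so that
$(\sdim M)^2 = 1$. Write $M = N \oplus M'$, where $N = M^0$ and $M'$ is the
sum of the other weight spaces. By \eqref{E: nonzero weight},
$\sdim N = \pm 1$. The identity of $N$ therefore has nonzero supertrace, so
$k_{ev}$ is a summand of $N^* \otimes N$, and $M'$ is a summand of
$M' \otimes N^* \otimes N$. Now $M' \otimes N^*$ is a summand of
$k_{ev} \oplus P$ in which the weight zero does not occur, so it is a summand
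of $P$. Thus $M'$ is projective and $M \simeq N$.

Next, $N \otimes N^*$ is a summand of $k_{ev} \oplus P^0$, and $P^0$ is free.
Hence
$$
(\dim H_x(N))^2 = \dim H_x(N \otimes N^*) \leq 1
$$
for all nonzero $x \in V$, which is (2). Removing a free summand by Lemma
\ref{L: free part} gives (1), and changes neither $H_x(N)$ nor $\sdim N$.
\end{proof}

We now introduce the invariant on which the proof rests.

\begin{definition}
For a $\Lambda$-module $M$ and a nonzero $z \in V$, let
$$
\nu_z(M) = -\sdim(M) \cdot \sdim(zM).
$$
\end{definition}

\begin{lemma} \label{L: degree}
Let $r \geq 2$. Then $\nu_z(M \oplus F) = \nu_z(M)$ for $F$ free. If
$\sdim M = \pm 1$, then $\nu_z(\Omega^n(M)) = \nu_z(M) + n$ for all
$n \in \Z$.
\end{lemma}
\begin{proof}
The first claim holds because $\sdim F = \sdim zF = 0$. For the second, let
$0 \to K \to F \to L \to 0$ be exact with $F$ free, so that
$\sdim K = -\sdim L$. Since $zF = \ker(z|_F)$, the surjection $zF \to zL$ has
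kernel $\ker(z|_K)$, which therefore has superdimension $-\sdim zL$. As $z$ is
odd,
$$
\sdim zK = \sdim \ker(z|_K) - \sdim K = \sdim L - \sdim zL.
$$
Multiplying by $-\sdim K = \sdim L$ gives
$\nu_z(K) = \nu_z(L) + (\sdim L)^2$. Apply this to the sequences which define
the syzygies of $M$.
\end{proof}

\section{The Cases of Rank 1 and Rank 2}

\begin{proposition} \label{P: rank 1}
If $\mf{a}$ has rank one, then $T(\mf{a}) \cong \Z_2$, generated by
$\Omega^1(k_{ev}) \cong k_{od}$.
\end{proposition}
\begin{proof}
Let $V = kz$, so that $J = kz \cong k_{od}$. For a module $M$ as in Lemma
\ref{L: representative}, condition (1) says that $zM = 0$. Hence $M = H_z(M)$
is one dimensional, and it is $k_{ev}$ or $k_{od}$. These two classes are
distinguished by their superdimensions.
\end{proof}

For $r \geq 2$, fix a nonzero $z \in V$ and consider a third condition:
\begin{itemize}
\item[(3)] $\nu_z(M) = 0$.
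\end{itemize}
In the next two results $M$ is not assumed to be endotrivial, and it may have
superdimension zero. This generality is needed for the induction.

\begin{lemma} \label{L: rank 2}
If $r = 2$ and the $\Lambda$-module $M$ satisfies \textup{(1)--(3)}, then
$zM = 0$.
\end{lemma}
\begin{proof}
Let $y,z$ be a basis of $V$, let $R = yM + zM$, and let $C$ be a graded
subspace of $M$ complementary to $R$. By (1), $V$ annihilates $R$, and $M$ is
the direct sum of the two submodules
$$
M' = \ev{C} \oplus \od{R}, \qquad M'' = \od{C} \oplus \ev{R}.
$$
Suppose that $H_x(M') = 0$ for all nonzero $x \in V$. Then each such $x$ is a
bijection $\ev{C} \to \od{R}$. This forces $M' = 0$, since otherwise the
operator $z^{-1}y$ on $\ev{C}$ would have an eigenvalue $c$, and $y - cz$
would not be injective on $\ev{C}$. The same holds for $M''$.

If $\sdim M = 0$, then (2) gives $H_x(M) = 0$ for all nonzero $x$, and so
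$M' = M'' = 0$.

If $\sdim M \neq 0$, then one of $M'$, $M''$ has nonzero superdimension, and
so has nonzero homology for every nonzero $x$. By (2), the other has zero
homology for every nonzero $x$, and so it vanishes. Thus $zM \subseteq R$ is
concentrated in one parity. But $\sdim zM = 0$ by (3), so $zM = 0$.
\end{proof}

\section{Computing $T(\mf{a})$ for All Ranks}

\begin{proposition} \label{P: induction}
If $r \geq 2$ and the $\Lambda$-module $M$ satisfies \textup{(1)--(3)}, then
$zM = 0$. Consequently, $M = H_z(M)$ has dimension at most one.
\end{proposition}
\begin{proof}
We use induction on $r$, the case $r = 2$ being Lemma \ref{L: rank 2}. Let
$r \geq 3$ and write $V = W \oplus kz$.

Let $y \in W$ be nonzero, and restrict $M$ to the exterior algebra on $y$ and
$z$. By Lemma \ref{L: free part}, the restriction is $F \oplus N$ with $F$
free and $yzN = 0$. The module $N$ inherits (2) from $M$, and
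$\nu_z(N) = \nu_z(M) = 0$ by Lemma \ref{L: degree}. So $zN = 0$ by Lemma
\ref{L: rank 2}. Hence $zM = zF$, and \eqref{E: free} gives
\begin{equation} \label{E: acyclic}
H_y(zM) = 0 \quad \text{for every nonzero } y \in W.
\end{equation}

Now regard $zM$ as a $\Lambda(W)$-module, and let any nonzero $y \in W$ take
the role of $z$. Condition (1) holds because $\omega_W zM = \omega_V M = 0$.
Condition (2) holds by \eqref{E: acyclic}, which also gives $\sdim zM = 0$ and
hence (3). By induction $y$ annihilates $zM$, and therefore
$zM = H_y(zM) = 0$.
\end{proof}

\begin{note}
Together with Lemma \ref{L: free part}, the proposition shows that a
$\Lambda$-module is free if all of its homology groups $H_x$ vanish. This is
the analogue of Dade's lemma for exterior algebras (compare \cite{AAH} and
\cite[Section 6]{BKN}), which \cite{Talian} takes as an input.
\end{note}

The following theorem and Proposition \ref{P: rank 1} make up Talian's
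classification.

\begin{theorem} \label{T: main}
Let $\mf{a}$ be a detecting subalgebra of rank $r \geq 2$. Then
$$
\phi : \Z \times \Z_2 \longrightarrow T(\mf{a}), \qquad
\phi(n, \epsilon) = n[\Omega^1(k_{ev})] + \epsilon [k_{od}],
$$
is an isomorphism. Every endotrivial module $M \in \F$ is isomorphic to
$\Omega^n(k_{ev}) \oplus P$ or $\Omega^n(k_{od}) \oplus P$, where $P$ is
projective and $n = \nu_z(M^0)$ for any nonzero $z \in \od{\mf{a}}$.
\end{theorem}
\begin{proof}
The map $\phi$ is a homomorphism because $k_{od} \otimes k_{od} \cong k_{ev}$.
If $M \simeq N$, then $M^0$ and $N^0$ agree up to free summands. So by Lemma
\ref{L: degree}, $\nu([M]) = \nu_z(M^0)$ is a well defined function on
$T(\mf{a})$. Lemmas \ref{L: syzygy}, \ref{L: representative}, and
\ref{L: degree} give
$$
\nu(c + n[J]) = \nu(c) + n \quad \text{for } c \in T(\mf{a}),\ n \in \Z.
$$
In particular, $\nu(\phi(n,\epsilon)) = n$. Since superdimension distinguishes
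$[k_{od}]$ from $[k_{ev}]$, it follows that $\phi$ is injective.

Let $M$ be endotrivial and put $n = \nu([M])$. By Lemma
\ref{L: representative}, the class $[M] - n[J]$ contains a nonzero
$\Lambda$-module $L$ satisfying (1) and (2). It satisfies (3) by the choice of
$n$. Proposition \ref{P: induction} shows that $L$ is $k_{ev}$ or $k_{od}$, so
$\phi$ is surjective. Finally, $M \simeq \Omega^n(L)$ by Lemma
\ref{L: syzygy}. As $\Omega^n(L)$ has no nonzero projective summand, the
Krull--Schmidt theorem gives $M \cong \Omega^n(L) \oplus P$ with $P$
projective.
\end{proof}

\end{document}
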